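# Canonical bases for graded root systems without geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Yun parametrize the simple perverse sheaves in a block of a ℤ/m-graded Lie algebra by a combinatorially defined signed basis. They ask for a proof of its existence that does not use geometry. We give one, valid for every block and every grading. The proof extends the theorem to arbitrary positive real parameters and to non-crystallographic reflection groups. It also gives an integral PBW basis and the parity property behind odd vanishing. Combined with the decomposition theorem, it extends the parametrization to arbitrary representations of reductive groups.

## 1. Introduction

### Previous results

Lusztig and Yun [LY2] attach to each block a lattice $\mathbf V_{\mathcal A}$ with a bar involution and a form, all defined from a hyperplane arrangement. Their main result [LY2, 11.11–11.12] is that the bar-invariant vectors with norm in $1+v\mathbb Z[[v]]$ form a signed basis, which parametrizes the simple objects of the block. They deduce odd vanishing [LY2, 14.10]. Of the existence of this basis they write: "It would be desirable to find a proof without using geometry."

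The strongest later result I know is [LY4, Theorem 0.3]. It gives a PBW basis and computes local intersection cohomology combinatorially, for the principal block when $\mathfrak g_0$ contains a Cartan subalgebra of $\mathfrak g$. The proof that these bases exist again "relies on the geometry of $G$" [LY4, 0.4]. The same is true in the $\mathbb Z$-graded case [L95, L10].

Liu [Liu] matched the blocks with modules over degenerate double affine Hecke algebras. Kato [Ka] and Antor [An] realized further Hecke algebras with unequal parameters. These works are all geometric and crystallographic.

### Definitions

Put $A=\mathbb Z[v^{\pm1}]$ and $K=\mathbb Q(v)$. Order $\mathbb Q((v))\supset K$ by the sign of the lowest coefficient.

A **datum** $D$ consists of:

- a Euclidean vector space $E$ of dimension $r$, and a finite reflection group $W\subset O(E)$;
- a finite $W$-stable set of affine hyperplanes not containing $0$, called **walls**, with $W$-invariant weights $\omega(H)\in\mathbb Z_{>0}$.

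The reflecting hyperplanes of $W$, called **mirrors**, have weight $\omega(H)=-2$. Hyperplanes, faces and chambers refer to the arrangement of all walls and mirrors. For points or faces $x,y$, let $\tau(x,y)$ be the total weight of the hyperplanes strictly separating them.

On the $K$-vector space with the chambers as basis, define the symmetric bilinear form
$$\langle C,C'\rangle=\sum_{w\in W}v^{\tau(C,wC')}.$$
Let $V$ be the quotient by its radical. In $V$ we have $wC=C$. Hence two chambers separated by no wall are equal in $V$.

For a finite reflection group put $[W]=v^{-\ell(w_0)}\sum_w v^{2\ell(w)}$. If $y$ lies on no wall, its stabilizer $W_y$ permutes the chambers $C$ with $y\in\bar C$ simply transitively. Put $e_y=C/[W_y]\in V$, and let $\Lambda$ be the $A$-span of the $e_y$. On $\Lambda$ the form takes values in $\mathbb Z((v))$.

The **bar involution** fixes the chambers and sends $v$ to $v^{-1}$. We show in §3 that it descends to $V$.

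Let $\Phi\subset E^*$ be a finite reduced root system, not necessarily crystallographic or spanning, and let $k:\Phi\to\mathbb R_{>0}$ be invariant. The **Catalan datum** $\mathrm{Cat}(\Phi,k)$ has group $W(\Phi)$ and walls $\{\alpha=k_\alpha\}$, $\alpha\in\Phi$, all of weight $1$.

For $\lambda\in E$, the **local datum** $D_\lambda$ consists of $W_\lambda$ and the walls through $\lambda$. Its mirrors are the mirrors through $\lambda$. We say $D$ is of **Hecke type** if for every $\lambda$ we have $D_\lambda=\mathrm{Cat}(\Phi,k)_\lambda$ for some $(\Phi,k)$ depending on $\lambda$.

For example, take any discrete group generated by affine reflections of $E$, and any invariant positive real function $k_H$ of its reflecting hyperplanes. Take as mirrors those $H$ containing $0$, and as walls of weight $1$ those at distance exactly $k_H$ from $0$. This datum is of Hecke type: at $\lambda$, use the unit normals of the reflecting hyperplanes through $\lambda$.

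### New results

**Theorem 1.** *Let $D$ be of Hecke type.*

*(a) $\Lambda$ has an $A$-basis $B$ with $\bar b=b$ and $\langle b,b'\rangle\in\delta_{bb'}+v\mathbb Z[[v]]$. Moreover*
$$B\cup -B=\{x\in\Lambda:\ \bar x=x,\ \langle x,x\rangle\in1+v\mathbb Z[[v]]\}.$$

*(b) There are labels $\lambda_b\in E/W$ and an $A$-basis $(p_b)_{b\in B}$ of $\Lambda$ such that $\langle p_b,p_{b'}\rangle=0$ for $\lambda_b\ne\lambda_{b'}$, and*
$$b=p_b+\sum_{|\lambda_{b'}|<|\lambda_b|}P_{b',b}\,p_{b'},\qquad P_{b',b}\in v\mathbb Z[v].$$

*(c) There are signs $\varepsilon(\lambda)$ with $P_{b',b}(-v)=\varepsilon(\lambda_b)\varepsilon(\lambda_{b'})P_{b',b}(v)$.*

The proof is constructive and uses only convexity, linear algebra and polynomial rings. We complete $P$ to a unitriangular matrix.

**Theorem 2.** *(a) For every grading and every block in [LY2], the lattice $\mathbf V_{\mathcal A}$ is the lattice $\Lambda$ of a datum of Hecke type. The bar involutions agree, and $(x:x')=(1-v^2)^{-r}\langle x,\bar x'\rangle$.*

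*(b) Choose the signs in $B$ so that its elements correspond to simple perverse sheaves. If $b,b'$ correspond to $(\mathcal O,\mathcal L),(\mathcal O',\mathcal L')$, then*
$$P_{b',b}=\sum_a\big[\mathcal H^a(\mathcal L^\sharp)|_{\mathcal O'}:\mathcal L'\big]\,v^{\dim\mathcal O-\dim\mathcal O'-a}.$$

Theorems 1(a) and 2(a) answer the question of Lusztig and Yun. Theorem 2(b) extends [LY4, Theorem 0.3] to all blocks and all gradings.

Now let $G$ be any connected reductive group over an algebraically closed field. Let $N=\bigoplus_iN_i$ be a finite-dimensional representation, written as a sum of subrepresentations, and choose real numbers $c_i>0$. Let $E$ be the real cocharacter space of a maximal torus, with an invariant inner product. Take as walls the hyperplanes $\{\beta=c_i\}$, for $\beta$ a nonzero weight of $N_i$, counted with multiplicity.

For $y$ on no wall, the parabolic subgroup $Q_y$ defined by $y$ stabilizes $N_y=\bigoplus_{\beta(y)>c_i}N_{i,\beta}$. Let $I_y$ be the direct image of the constant perverse $\bar{\mathbb Q}_l$-sheaf under $G\times^{Q_y}N_y\to N$. Let $\mathcal B$ be the set of simple perverse sheaves occurring in the $I_y$.

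**Theorem 3.** *For this datum, parts (a) and (b) of Theorem 1 hold. The map $e_y\mapsto I_y$ is an isomorphism $\Lambda\to A\mathcal B$ carrying $\pm B$ onto $\pm\mathcal B$.*

Theorems 2(b) and 3 concern sheaves, and their proofs use geometry. I do not give a non-geometric proof of the positivity statements [LY2, 11.11(b),(c)].

**Sources of ideas.** Filtering by distance from the origin imitates the Kempf–Kirwan–Ness stratification and the Langlands classification. The projector in Lemma 5 is modelled on Arthur's truncation operator. The antipodal map in Proposition 9 replaces the Fourier transform in [L95, L10]. For Weyl groups with equal parameters, the modules $X(O)$ of §5 are the equivariant cohomology modules of regular semisimple Hessenberg varieties, with Tymoczko's dot action [Ty]. See [PS] for their relation to Springer theory, and [Di] for dihedral versions.

## 2. Induction and restriction

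In §§2–4 the datum $D$ is arbitrary. Write $V_\lambda,\Lambda_\lambda$ for the objects attached to $D_\lambda$. For small $\epsilon>0$,
$$(D_\lambda)_\mu=D_{\lambda+\epsilon(\mu-\lambda)}.\tag{1}$$

For a chamber $C$ of $D$, let $C_\lambda$ be the chamber of $D_\lambda$ containing it. For a chamber $c$ of $D_\lambda$, let $\mathrm{Ind}_\lambda c$ be the unique chamber $C\subset c$ with $\lambda\in\bar C$. Put
$$\mathrm{Res}_\lambda C=\sum_{w\in W_\lambda\backslash W}v^{\tau(\lambda,wC)}(wC)_\lambda\in V_\lambda .$$
Sorting hyperplanes by whether they contain $\lambda$ gives $\tau(\mathrm{Ind}_\lambda c,C)=\tau_\lambda(c,C_\lambda)+\tau(\lambda,C)$, where $\tau_\lambda$ refers to $D_\lambda$. Hence
$$\langle\mathrm{Ind}_\lambda c,C\rangle=\langle c,\mathrm{Res}_\lambda C\rangle.\tag{2}$$
So both maps descend to maps between $V_\lambda$ and $V$. We have $\mathrm{Ind}_\lambda e_y=e_{\lambda+\epsilon(y-\lambda)}$, so $\mathrm{Ind}_\lambda\Lambda_\lambda\subset\Lambda$.

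**Lemma 4.** $\mathrm{Res}_\lambda\Lambda\subset\Lambda_\lambda$.

*Proof.* Let $y\in\bar C$ lie on no wall, and write $W_{\lambda,z}=W_\lambda\cap W_z$. Then
$$\mathrm{Res}_\lambda C=\frac1{|W_\lambda|}\sum_{z\in Wy}\Big(\sum_{\bar C'\ni z}v^{\tau(\lambda,C')}\Big)[W_{\lambda,z}]\,e_z .$$
Choose a fundamental chamber for $W_z$ whose closure contains $\lambda$. The number of mirrors of $W_z$ strictly separating $\lambda$ from the $u$-translate of this chamber is the minimal length in $W_{\lambda,z}u$. So the inner sum is $|W_{\lambda,z}|\,v^{j(z)}[W_z]/[W_{\lambda,z}]$ for an integer $j(z)$. Since $[W_z]=[W_y]$, we obtain
$$\mathrm{Res}_\lambda e_y=\sum_{z\in W_\lambda\backslash Wy}v^{j(z)}e_z.\qquad∎$$

## 3. An integral orthogonal decomposition

Let $E_\lambda^-=\{y:(y-\lambda,\lambda)<0\}$, which is empty for $\lambda=0$. Let $U_\lambda\subset\Lambda_\lambda$ be spanned by the $e_y$ with $y\in E_\lambda^-$. Let $T_\lambda$ be its orthogonal complement in $\Lambda_\lambda$. Let $L_\lambda$ be the intersection of all hyperplanes of $D_\lambda$.

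**Lemma 5.** $\Lambda_\lambda=U_\lambda\oplus T_\lambda$.

*Proof.* We may assume $D=D_\lambda$ and $\lambda\ne0$. Write $L=L_\lambda$. Translations along $L$ do not change $e_y$, so $U_\lambda=\Lambda_\lambda$ unless the direction of $L$ is orthogonal to $\lambda$. Assume that it is.

Call a face $F$ *low* if $\bar F\setminus L\subset E_\lambda^-$, and put $\mathrm{rk}\,F=\dim F-\dim L$. For $z\in F$ put $FC=\mathrm{Ind}_z(C_z)$. Define
$$\Pi C=\sum_{F\text{ low}}(-1)^{\mathrm{rk}\,F}v^{\tau(F,C)}FC .$$
The stabilizer of $F$ is $W_z$, so the $W$-orbit of $F$ contributes $(-1)^{\mathrm{rk}\,F}\mathrm{Ind}_z\mathrm{Res}_z$. Thus $\Pi$ is an operator on $V_\lambda$. The face $L$ contributes the identity, and all other low faces lie in $E_\lambda^-$. By Lemma 4, $(1-\Pi)\Lambda_\lambda\subset U_\lambda$.

We claim that $\langle\Pi C,C'\rangle=0$ if the chamber $C'$ meets $E_\lambda^-$. Each $wC'$ also meets $E_\lambda^-$, so it suffices to prove
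$$\sum_{F\text{ low}}(-1)^{\mathrm{rk}\,F}v^{\tau(F,C)+\tau(FC,C')}=0.\tag{3}$$
Let $H^+$ be the closed side of $H$ containing $C'$. Checking one hyperplane at a time gives
$$v^{\tau(F,C)+\tau(FC,C')}=v^{\tau(C,C')}\prod_{H}\Big(v^{2\omega(H)}+(1-v^{2\omega(H)})\mathbf 1_{F\subset H^+}\Big),$$
where $H$ runs over the hyperplanes not separating $C$ from $C'$. Expanding the product reduces (3) to
$$\sum_{F\text{ low},\,F\subset\Gamma}(-1)^{\mathrm{rk}\,F}=0,\tag{4}$$
where $\Gamma\supset C'$ is an intersection of half-spaces $H^+$.

Divide by the direction of $L$ and intersect $\Gamma$ with $\{(y-\lambda,\lambda)=-1\}$. This gives a nonempty convex polyhedron, subdivided into cells containing no line. Its bounded cells correspond to the low faces $F\ne L$ in $\Gamma$, and have dimension $\mathrm{rk}\,F-1$.

Use the additive Euler characteristic that equals $1$ on nonempty closed convex polyhedra. It equals $(-1)^{\dim}$ on bounded open cells and $0$ on unbounded open cells containing no line. So the alternating count of bounded cells is $1$, which is (4).

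Thus $\Lambda_\lambda=U_\lambda+T_\lambda$. The form on $V_\lambda$ is nondegenerate, so the two ranks add up to $\dim V_\lambda$ and the sum is direct. ∎

Write $x^\perp$ for the component of $x\in\Lambda_\lambda$ in $T_\lambda$.

Let $\Lambda_{<t}$ be spanned by the $e_y$ with $|y|<t$, and put $\Lambda_{\le t}=\Lambda_{<t+\epsilon}$ for small $\epsilon$. This filtration has finitely many jumps, since $e_y$ depends only on the face of $y$. The faces of $D_\lambda$ are cones with apex $\lambda$, so
$$U_\lambda=(\Lambda_\lambda)_{<|\lambda|}.\tag{5}$$

**Proposition 6.** *The map $\mathrm{Ind}_\lambda$ is an isometric embedding on $T_\lambda$, and there is an orthogonal decomposition*
$$\Lambda_{\le t}=\Lambda_{<t}\oplus\bigoplus_{\lambda\in E/W,\ |\lambda|=t}\mathrm{Ind}_\lambda T_\lambda .$$
*The bar involution descends to $V$.*

*Proof.* Let $|\lambda|=t$. Then $\mathrm{Ind}_\lambda\Lambda_\lambda\subset\Lambda_{\le t}$ and $\mathrm{Ind}_\lambda U_\lambda\subset\Lambda_{<t}$. If the closure of the face of $y$ has nearest point $\lambda$ to the origin, then $e_y\in\mathrm{Ind}_\lambda\Lambda_\lambda$. By Lemma 5, the displayed submodules therefore span $\Lambda_{\le t}$.

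Let $x\in T_\lambda$, and let $\mu\in\bar C$ with $|\mu|\le t$. If $w\mu\ne\lambda$, then $w\mu\in E_\lambda^-$, so $(wC)_\lambda\in U_\lambda$. Hence only terms with $w\mu=\lambda$ contribute to $\langle x,\mathrm{Res}_\lambda C\rangle$.

If $\mu\notin W\lambda$, there are no such terms. By (2), this proves orthogonality. If $\mu=\lambda$, there is exactly one, and we get $\langle\mathrm{Ind}_\lambda x,\mathrm{Ind}_\lambda x'\rangle=\langle x,x'\rangle$. The form on $T_\lambda$ is nondegenerate by Lemma 5. So $\mathrm{Ind}_\lambda$ is injective on $T_\lambda$ and the sum is direct.

For the last assertion, first consider $D_\lambda$. The antipodal map $\sigma(y)=2\lambda-y$ preserves each hyperplane of $D_\lambda$ and commutes with $W_\lambda$. If $\Omega$ is the total weight of these hyperplanes, then $\tau_\lambda(\sigma c,c')=\Omega-\tau_\lambda(c,c')$. For formal combinations of chambers this gives
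$$\overline{\langle x,x'\rangle}=v^{-\Omega}\langle\sigma\bar x,\bar x'\rangle.$$
So each local radical is bar-stable.

Let $\tilde V$ be the free space on the chambers of $D$, modulo the elements $wC-C$ and the images under $\mathrm{Ind}_\lambda$ of all local radicals. The bar involution acts on $\tilde V$, and $\tilde V$ surjects onto $V$. By induction on the distance of a chamber from $0$, Lemma 5 shows that $\tilde V$ is spanned by the images of the $T_\lambda$, $\lambda\in E/W$. Thus $\dim\tilde V\le\sum\mathrm{rank}\,T_\lambda=\dim V$, and $\tilde V=V$. ∎

The bar involution fixes each $e_y$ and commutes with $\mathrm{Ind}_\lambda$.

## 4. Constructing canonical bases

Call a submodule $M\subset\Lambda$ **based** if it is spanned by a finite set $B$ of bar-invariant vectors with $\langle b,b'\rangle\in\delta_{bb'}+v\mathbb Z[[v]]$. Call $M$ **definite** if:

- $\langle x,x\rangle>0$ for every nonzero $x\in M$;
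- $\langle x,x\rangle\notin v\mathbb Z[[v]]$ for every nonzero bar-invariant $x\in M$.

Suppose $M$ is based, and let $x=\sum f_bb$ with the $f_b\in A$ not all zero. Let $j$ be the lowest exponent occurring in the $f_b$, and let $a_b$ be the coefficient of $v^j$ in $f_b$. Then
$$\langle x,x\rangle=\Big(\sum a_b^2\Big)v^{2j}+\text{higher terms}.\tag{6}$$
So $B$ is a basis. If $\bar x=x$, then $j\le0$, with equality only if all $f_b$ are constant. Hence $M$ is definite, and $\pm B$ is characterized as in Theorem 1(a). In particular, the basis of a based submodule of $M$ is, up to signs, a subset of $B$.

**Lemma 7.** *Suppose $\Lambda_{<t}$ is based, with basis $B_{<t}$, and $|\lambda|=t$. For each bar-invariant $x\in\Lambda_\lambda$, there is a bar-invariant vector*
$$\hat x\in\mathrm{Ind}_\lambda x^\perp+v\mathbb Z[v]B_{<t}.$$

*Proof.* Write $\mathrm{Ind}_\lambda(x-x^\perp)=\sum_{b\in B_{<t}}f_bb$. Choose bar-invariant $g_b\in A$ with $f_b-g_b\in v\mathbb Z[v]$. Put $\hat x=\mathrm{Ind}_\lambda x-\sum g_bb$. ∎

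**Proposition 8.** *Let $0\le t\le\infty$. If $\Lambda_\mu$ is based whenever $|\mu|<t$, then $\Lambda_{<t}$ is based. If $t=\infty$, then parts (a) and (b) of Theorem 1 hold for $D$.*

*Proof.* We use induction on the number of hyperplanes. For fixed $D$, we pass through the jumps $s<t$ in increasing order.

Suppose $\Lambda_{<s}$ is based and $|\lambda|=s$. Then $U_\lambda$ is based. If $D_\lambda=D$, this is (5). Otherwise it follows from (1), (5) and the induction hypothesis for $D_\lambda$.

So a subset of the basis of $\Lambda_\lambda$ spans $U_\lambda$. Let $c$ run over the remaining basis vectors. For each basis vector $u\in U_\lambda$,
$$\langle c-c^\perp,u\rangle=\langle c,u\rangle\in v\mathbb Z[[v]].$$
The Gram matrix of $U_\lambda$ is the identity modulo $v$. Hence the coefficients of $c-c^\perp\in U_\lambda$ lie in $A\cap v\mathbb Z[[v]]=v\mathbb Z[v]$. The $c^\perp$ therefore form a basis of $T_\lambda$ that is orthonormal modulo $v$.

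For one $\lambda$ in each $W$-orbit of norm $s$, and each such $c$, put
$$b=\hat c,\qquad p_b=\mathrm{Ind}_\lambda c^\perp,\qquad\lambda_b=W\lambda .$$
By Proposition 6 and Lemma 7, adjoining these $b$ to $B_{<s}$ shows that $\Lambda_{\le s}$ is based. The same two results give the orthogonality and triangularity in Theorem 1(b). ∎

The next proposition produces the local bases. This is the step that previously required the Fourier transform of perverse sheaves.

**Proposition 9.** *Suppose $\Lambda$ is definite. If the set of $\mu\in E$ for which $\Lambda_\mu$ is not based is closed, then it is empty.*

*Proof.* Otherwise, choose $\lambda$ in this set with $t=|\lambda|$ minimal.

The datum $D_0$ has no walls, and $[W_y]$ divides $[W]$. So $\Lambda_0=Ae_0$, with $\langle e_0,e_0\rangle=(\sum_w v^{2\ell(w)})^{-1}$. Thus $\Lambda_0$ is based and $\lambda\ne0$. By Proposition 8, (1) and (5), both $\Lambda_{<t}$ and $U_\lambda$ are based.

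*Step 1: $\Lambda_\lambda$ is definite.* The form is positive on $U_\lambda$. It is positive on $T_\lambda$, which embeds isometrically in $\Lambda$. So it is positive on $\Lambda_\lambda$.

Suppose $x\in\Lambda_\lambda$ is bar-invariant and $\langle x,x\rangle\in v\mathbb Z[[v]]$. By positivity, $\langle x^\perp,x^\perp\rangle\in v\mathbb Z[[v]]$. Hence $\langle\hat x,\hat x\rangle\in v\mathbb Z[[v]]$. Since $\Lambda$ is definite, $\hat x=0$, and so $x^\perp=0$. Thus $x$ lies in the definite module $U_\lambda$, which forces $x=0$.

*Step 2: gluing.* The antipodal map $\sigma$ induces an isometry of $\Lambda_\lambda$ commuting with the bar involution. All mirrors of $D_\lambda$ contain $0$ and $\lambda$. So a point on no wall of $D_\lambda$ can be moved slightly in the direction $\lambda$ without changing its face. Therefore
$$\Lambda_\lambda=U_\lambda+\sigma U_\lambda .$$

Let $B_1$ be the basis of $U_\lambda$, and take $b\in B_1$ and $b'\in\sigma B_1$. The Cauchy–Schwarz inequality in the ordered field $\mathbb Q((v))$ gives $\langle b,b'\rangle\in a+v\mathbb Z[[v]]$ with $a\in\{0,\pm1\}$. If $a=\pm1$, then $b-ab'$ is bar-invariant with norm in $v\mathbb Z[[v]]$, so it vanishes by Step 1.

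Hence $B_1\cup(\sigma B_1\setminus\pm B_1)$ is a bar-invariant spanning set, orthonormal modulo $v$. So $\Lambda_\lambda$ is based, a contradiction. ∎

We verify definiteness with the following criterion.

**Lemma 10.** *Let $\mathcal B$ be a finite set. Suppose $K\mathcal B$ has a $\mathbb Q((v))$-valued bilinear form with $(\rho,\rho')\in d_\rho\delta_{\rho\rho'}+v\mathbb Z[[v]]$, where $d_\rho\in\mathbb Z_{>0}$. Suppose each chamber $C$ is assigned a vector $\chi_C\in A\mathcal B$ such that:*

1. *$(\chi_C,\chi_{C'})=(1-v^2)^{-r}\langle C,C'\rangle$;*
2. *the coefficients of $\chi_C$ are bar-invariant;*
3. *$[W_y]$ divides $\chi_C$ whenever $y\in\bar C$ lies on no wall.*

*Then $C\mapsto\chi_C$ embeds $\Lambda$ in $A\mathcal B$, and $\Lambda$ is definite. If $\Lambda$ is based, each basis vector maps to some $\pm\rho$ with $d_\rho=1$.*

*Proof.* Formula (6) holds in $K\mathcal B$ with leading coefficient $\sum d_\rho a_\rho^2$. So nonzero vectors have positive norm. By condition 1, the kernel of $C\mapsto\chi_C$ is therefore exactly the radical. By conditions 2 and 3, the resulting embedding commutes with the bar involution and maps $\Lambda$ into $A\mathcal B$. The remaining assertions follow from (6) as before. ∎

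## 5. Catalan data are definite

Let $D=\mathrm{Cat}(\Phi,k)$. Let $S=\mathbb R[E]$, with linear forms in degree $2$. Let $\mathcal B$ be the set of irreducible real representations of $W$, and let $(\rho,\rho')$ be the Hilbert series of $(S\otimes\rho\otimes\rho')^W$. Real representations are self-dual, so this form is as in Lemma 10, with $d_\rho=\dim\mathrm{End}_W(\rho)$.

Call a point *generic* if it lies on no hyperplane. Call a root $\alpha$ *small at $y$* if $|\alpha(y)|<k_\alpha$. For a generic point $x$ and a $W$-orbit $O$ of generic points, put
$$Y(x,O)=\{g:O\to S\ :\ g(z)\equiv g(s_\alpha z)\bmod\alpha\ \text{ whenever $\alpha$ is small at $x$ or at $z$}\}.$$
Let $\pi(x,z)$ be the product of the roots that are positive at both $x$ and $z$, and small at one or both of them. The group $W$ acts on functions $O\to S$ by $(w\cdot g)(z)=w(g(w^{-1}z))$.

**Lemma 11.** *$Y(x,O)$ is a free graded $S$-module, with a basis in degrees $\deg\pi(x,z)$, $z\in O$.*

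*Proof.* Let $\ell(x,z)$ be the number of mirrors separating $x$ and $z$. Fix $z_0\in O$. We construct a homogeneous $g\in Y(x,O)$ such that
$$g(z_0)=\pi(x,z_0),\qquad g(z)=0\ \text{ if }z\ne z_0\text{ and }\ell(x,z)\ge\ell(x,z_0).\tag{7}$$

For $x=z_0$, take the function supported at $z_0$ with value $\pi(z_0,z_0)$. In general, move from $z_0$ to $x$ along a segment. Only the chamber of $x$ matters, so we may assume the segment crosses one hyperplane at a time. At a crossing, choose the sign of the corresponding root so that $\alpha(z_0)>0$. Since $\alpha$ is monotone along the segment, there are three cases.

*The root $\alpha$ stops being small.* We cross $\alpha=k_\alpha$ upwards or $\alpha=-k_\alpha$ downwards. The module $Y$ can only grow, and $\pi(x,z_0)$ is unchanged. Keep $g$.

*The root $\alpha$ becomes small.* We cross $\alpha=k_\alpha$ downwards, and $\pi(x,z_0)$ gains the factor $\alpha$. Replace $g$ by $\alpha g$.

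*We cross the mirror $\alpha=0$, from $x$ to $x'$.* Then $\pi$ loses the factor $\alpha$, and $Y$ is unchanged. Put $s=s_\alpha$. The set of roots small at $x$ is $s$-stable and contains $\alpha$. So $s$ preserves $Y$, and
$$g'=(g-s\cdot g)/\alpha$$
has polynomial values. Division by $\alpha$ preserves the congruences modulo roots other than $\pm\alpha$. The congruences modulo $\alpha$ hold because $s\cdot g'=g'$ and $s$ acts trivially on $S/(\alpha)$. Thus $g'\in Y$.

We have $\ell(x',z)=\ell(x,sz)=\ell(x,z)\pm1$, with the plus sign for $z=z_0$. Hence $g(sz_0)=0$ and $g'(z_0)=g(z_0)/\alpha$. If $z\ne z_0$ and $g'(z)\ne0$, then $g(z)\ne0$ or $g(sz)\ne0$. In either case $\ell(x',z)\le\ell(x,z_0)<\ell(x',z_0)$. This proves (7).

The functions (7) are linearly independent by triangularity. To see that they span, take a nonzero $f\in Y(x,O)$, and choose $z_0$ in its support with $\ell(x,z_0)$ maximal. If $\alpha$ is positive at both $x$ and $z_0$, then $\ell(x,s_\alpha z_0)>\ell(x,z_0)$, so $f(s_\alpha z_0)=0$. Hence $\pi(x,z_0)$ divides $f(z_0)$. Subtract a multiple of the function (7) and repeat. ∎

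Let $X(O)$ be $Y(x,O)$ for a point $x$ at which no root is small. It is $W$-stable and free over $S$. So $X(O)\cong S\otimes\bar X(O)$ equivariantly, where $\bar X(O)=X(O)/S_+X(O)$.

For $y\in C$, let $n(y)$ be the number of pairs $\pm\alpha$ small at $y$. Put
$$\chi_C=v^{-n(y)}\sum_jv^j\,[\bar X(Wy)_j]\in A\mathcal B.$$

**Proposition 12.** *These vectors satisfy the three conditions of Lemma 10.*

*Proof.* A free $S$-module is the intersection of its localizations at height-one primes. At such a prime containing no root, the defining congruences of $X(O)$ disappear. Over $R=S_{(\alpha)}$, the module $X(O)$ splits into summands indexed by the pairs $\{z,sz\}$, where $s=s_\alpha$. The summand is
$$R(1,1)\oplus R(\alpha,0)\ \text{ if $\alpha$ is small at $z$},\qquad R^2\ \text{ otherwise}.\tag{8}$$

*Condition 1.* Let $O=Wy$ and $O'=Wy'$, with $y\in C$ and $y'\in C'$. By (8), $X(O)\otimes_SX(O')$ consists of the functions $F:O\times O'\to S$ that satisfy the congruences in each variable, together with
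$$F(z,z')-F(sz,z')-F(z,sz')+F(sz,sz')\equiv0\bmod\alpha^2\tag{9}$$
whenever $\alpha$ is small at both $z$ and $z'$.

Invariant functions $F$ correspond bijectively to functions $g=F(y,\cdot)$ on $O'$. The congruences in the two variables say exactly that $g\in Y(y,O')$. At $z=y$, the left side of (9) is $(1+s)(g(z')-g(sz'))$. If $g(z')-g(sz')=\alpha f$, this equals $\alpha(f-sf)$, so (9) is automatic. Hence
$$(X(O)\otimes_SX(O'))^W\cong Y(y,O').$$

By Lemma 11, it remains to check that
$$\deg\pi(y,z)-n(y)-n(z)=\tau(y,z).$$
A pair $\pm\alpha$ contributes the same amount to both sides:

| Number of the points $y,z$ at which $\alpha$ is small | 0 | 1 | 2 |
|---|---|---|---|
| $\alpha(y)\alpha(z)>0$ | 0 | 1 | 0 |
| $\alpha(y)\alpha(z)<0$ | 0 | −1 | −2 |

*Condition 2.* On $X(O)$ consider the pairing
$$\{f,g\}=\sum_{z\in O}f(z)g(z)/\pi(z,z).$$
It is $W$-equivariant of degree $-2n(y)$. We check that it is integral and perfect at each height-one prime. This is clear except on summands of the first kind in (8).

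On such a summand take $\alpha(z)>0$. Then $\pi(z,z)=\alpha u$ and $\pi(sz,sz)=-\alpha\,s(u)$, with $u\in R^\times$. The Gram matrix is
$$\begin{pmatrix}(u^{-1}-s(u)^{-1})/\alpha&u^{-1}\\u^{-1}&\alpha u^{-1}\end{pmatrix}\in GL_2(R).$$
So the pairing is $S$-valued and perfect. Reducing modulo $S_+$ gives $\bar X_j\cong\bar X_{2n(y)-j}^*\cong\bar X_{2n(y)-j}$, as required.

*Condition 3.* Let $y_0\in\bar C$ lie on no wall, and put $W'=W_{y_0}$. The set of roots small at $y$ is $W'$-stable and contains the roots of $W'$. Identify $O$ with $W$. The defining congruences become $f(w)\equiv f(ws_\gamma)\bmod w\gamma$, for $\gamma$ small at $y$. The formulas
$$(a*f)(w)=w(a)f(w),\qquad(u*f)(w)=f(wu)$$
define an action of $S\rtimes W'$ on $X(O)$. It commutes with the original action of $S\rtimes W$.

For a root $\beta$ of $W'$, the Demazure operator sends $f$ to the function $w\mapsto(f(w)-f(ws_\beta))/w\beta$. This function has polynomial values and is invariant under $w\mapsto ws_\beta$. It satisfies the congruences for $\gamma\ne\pm\beta$, because $ws_\gamma\beta\equiv w\beta\not\equiv0\bmod w\gamma$.

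So the nil-Hecke algebra of $W'$ acts on $X(O)$. By the classical theory of Demazure operators [Hi], this algebra is $\mathrm{End}_{S^{W'}}(S)$, and $S$ has an $S^{W'}$-basis in degrees $2\ell(u)$, $u\in W'$. The matrix units decompose $X(O)$, as an $S\rtimes W$-module, into copies of one module shifted by these degrees. Hence $[W']$ divides $\chi_C$. ∎

## 6. Proof of Theorem 1

For a Catalan datum and a point $\lambda$, let $\Phi'$ be the subsystem of roots constant on $L_\lambda$. Comparing hyperplanes gives
$$\mathrm{Cat}(\Phi,k)_\lambda=\mathrm{Cat}(\Phi',k)_\mu\qquad\text{for all }\mu\in L_\lambda.\tag{10}$$

**Parts (a) and (b).** We show by induction on $|\Phi|$ that all local lattices of a Catalan datum are based. If $\Phi'\ne\Phi$, use (10). The remaining points $\lambda$ form finitely many translates of $E^W$, on each of which the local datum is constant. So the set of points whose local lattice is not based is closed. By Proposition 12, Lemma 10 and Proposition 9, it is empty.

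Hence all local lattices of a datum of Hecke type are based. Proposition 8 gives (a) and (b).

**Part (c).** Following [LY2, §14], let $\heartsuit$ send $v$ to $-v$ and $C$ to $(-1)^{\tau(0,C)}C$. Mirrors have even weight, so $\tau(C,wC')\equiv\tau(0,C)+\tau(0,C')\bmod2$. Thus $\heartsuit$ is compatible with the form and descends to $V$. It sends $e_y$ to $\pm e_y$ and commutes with the bar involution. Its local versions preserve $U_\lambda$ and $T_\lambda$, and
$$\heartsuit\,\mathrm{Ind}_\lambda=(-1)^{\tau(0,\lambda)}\,\mathrm{Ind}_\lambda\heartsuit .\tag{11}$$

In a Catalan datum, $\tau(0,C)=|\Phi^+|-n(y)$ and $\chi_C(-v)=(-1)^{n(y)}\chi_C(v)$. Each $b$ maps to some $\pm\rho$, so $\heartsuit b=(-1)^{|\Phi^+|}b$. The same then holds for its component $p_b$. By (11), all basis vectors $c^\perp$ of $T_\lambda$ are eigenvectors of $\heartsuit$ with one common sign.

This last statement depends only on $D_\lambda$ and $\lambda$, so it holds for every datum of Hecke type. Hence $\heartsuit p_b=\varepsilon(\lambda_b)p_b$ for some signs $\varepsilon(\lambda)$. The vector $\heartsuit b-\varepsilon(\lambda_b)b$ is bar-invariant and lies in $v\mathbb Z[v]B$, so it is zero. Comparing coefficients of $p_{b'}$ proves (c). ∎

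**Corollary 13.** *For every Catalan datum, the signs can be chosen so that $\chi$ identifies $B$ with $\mathrm{Irr}\,W$. The matrix $P$ has entries in $\mathbb Z[v^2]$.*

*Proof.* If no root is small on $C$, then $\chi_C$ is the regular representation. So every $\rho\in\mathcal B$ occurs in the image of $\pm B$, and $d_\rho=1$ by Lemma 10. All the signs $\varepsilon(\lambda_b)$ equal $(-1)^{|\Phi^+|}$. ∎

Thus $b\mapsto\lambda_b$ gives an analogue of the Springer correspondence, with polynomial Green functions, for every finite Coxeter group and all positive parameters. This includes $H_3$ and $H_4$.

**Example.** In type $A_1$, let $C$ be an unbounded chamber. The construction gives $p_0=b_0=e_0$ and $p_1=C-(1+v^2)e_0$. Then $b_1=C-e_0=p_1+v^2p_0$, in agreement with [LY4, 1.8].

## 7. Proof of Theorem 2

We use the notation of [LY2, §§10–11]. Put $E=\mathbf E\otimes\mathbb R$, with the Killing norm, and $W=\mathcal W$. Write $J_d$ for the simple $\mathfrak{sl}_2$-module of dimension $d$.

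To recognize the arrangement we need one structural fact [L88, §2]. Let $\mathfrak m$ be a Levi subalgebra of a reductive Lie algebra $\mathfrak h$. Let $\phi$ be an $\mathfrak{sl}_2$-triple in $\mathfrak m$ whose orbit carries a cuspidal local system. Then the nonzero weights on $\mathfrak h$ of the centre of $\mathfrak m$ form a possibly non-reduced root system, whose Weyl group is the relative Weyl group. There is an invariant function $c_\alpha\in\mathbb Z_{\ge2}$ on its indivisible roots such that, under $\phi$,
$$\begin{aligned}c_\alpha\text{ even:}&\quad\mathfrak h^\alpha\cong J_1\oplus J_3\oplus\dots\oplus J_{c_\alpha-1},&&\mathfrak h^{2\alpha}=0;\\c_\alpha\text{ odd:}&\quad\mathfrak h^\alpha\cong J_2\oplus J_4\oplus\dots\oplus J_{c_\alpha-1},&&\mathfrak h^{2\alpha}\cong J_1.\end{aligned}\tag{12}$$
One can also read (12) from the classification of cuspidal pairs. There $\mathfrak h^\alpha$ is either given directly as one of these sums, or is one of
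$$J_d\otimes J_d,\qquad J_2\otimes(J_1\oplus J_5\oplus\cdots),\qquad J_2\otimes(J_3\oplus J_7\oplus\cdots).$$

**Part (a).** The function $\tau$ of [LY2, 10.8(a)] counts the hyperplane $\{\alpha+n=2\}$ with weight $\dim\mathfrak g_\delta^{\alpha,n}$, and the hyperplane $\{\alpha+n=0\}$ with weight $-\dim\mathfrak g_{\underline0}^{\alpha,n}$. Let $\omega(H)$ be the total weight of $H$, and discard the hyperplanes of weight zero.

Fix a rational point $\lambda$, and let $\mathfrak h={}^\epsilon\tilde{\mathfrak l}^{\underline\lambda}$ be the reductive algebra of [LY2, 10.2]. By 10.2(e), its degree-$N$ part is the sum of the $\mathfrak g_{\underline N}^{\alpha,n}$ with $\alpha(\lambda)+n=2N/\eta$. Its zero weight space for $Z$ is $\mathfrak m$, so $\mathfrak m$ is a Levi subalgebra of $\mathfrak h$. By the definition of cuspidality [LY1, 1.2], (12) applies.

The terms of $\tau$ whose hyperplanes pass through $\lambda$ come exactly from $\mathfrak h_\eta$ and $\mathfrak h_0$. Let $d_\beta(n)$ be the multiplicity of the $\mathfrak{sl}_2$-weight $n$ in $\mathfrak h^\beta$. For an indivisible root $\alpha$ put $a=\alpha(\lambda)$. The hyperplane $\{\alpha=a\}$ has weight
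$$\sum_{\beta=\pm\alpha,\pm2\alpha}\big(d_\beta(2-\beta(\lambda))-d_\beta(-\beta(\lambda))\big)=\Delta d_\alpha(a)+\Delta d_{2\alpha}(2a),$$
where $\Delta d(a)=d(a+2)+d(a-2)-2d(a)$.

By (12), $d_\alpha(n)=\frac12\max(0,c_\alpha-|n|)$ for $n\in c_\alpha+2\mathbb Z$, and $d_\alpha(n)=0$ otherwise. So the weight is $1$ if $|a|=c_\alpha$, is $-2$ if $a=0$, and is $0$ otherwise. For odd $c_\alpha$, the contributions $-1$ and $+1$ at $a=\pm1$ cancel. These are exactly the weights of $\mathrm{Cat}(\Phi,c)_\lambda$, where $\Phi$ is the set of indivisible roots.

For $\lambda=0$, the $\phi$-invariants in $\mathfrak h$ form the Lie algebra of $G_\phi\cap G_{\underline0}$, whose Weyl group is $W$. By (12), each $\mathfrak h^\alpha\oplus\mathfrak h^{2\alpha}$ contains nonzero invariants. So the hyperplanes of weight $-2$ are precisely the mirrors of $W$, and we have a datum. Every face contains a rational point, so by (10) this datum is of Hecke type.

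Send $\tilde T_{\mathbf c}$ to any chamber meeting $\mathbf c$. By [LY2, 10.12(a)], this identifies $\mathbf V$ with $V$, with the stated forms and bar involutions. The polynomial $a_\varpi$ of [LY2, 11.1] is $[W_\varpi]$. So the generators of $\mathbf V_{\mathcal A}$ become the $e_\varpi$ with $\varpi\in\mathbf E''$.

A face contained in no wall is open in a rational linear subspace. The complement of $\mathbf E''$ is a locally finite union of hyperplanes missing $0$. So every such face meets $\mathbf E''$, and $\mathbf V_{\mathcal A}=\Lambda$.

**Part (b).** By [LY2, 11.11–11.12], the signs can be chosen as stated. For an orbit $\mathcal O$, let $|\mathcal O|$ be the norm of the cocharacter of an $\mathfrak{sl}_2$-triple through $x\in\mathcal O$.

We use the optimality of this cocharacter [Pr]. If a rational cocharacter $\mu$ has all weights at least $2$ on $x$, then $|\mu|\ge|\mathcal O|$, with equality only if the two cocharacters are conjugate. It follows that the norm drops strictly on the boundary of a nilpotent $G$-orbit. The same holds for $G_{\underline0}$-orbits, since these are open in the intersections of $G$-orbits with $\mathfrak g_\delta$.

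We claim that, if $b$ corresponds to $(\mathcal O,\mathcal L)$, then
$$|\mathcal O|^2=|\lambda_b|^2+|\iota|^2.\tag{13}$$
The module $\Lambda_{\le t}$ is spanned by the $b$ with $|\lambda_b|\le t$. So $|\lambda_b|$ is the infimum of $|\varpi|$ over the $\varpi\in\mathbf E'$ for which $b$ occurs in $I_\varpi$.

By [LY2, 10.2(h)], each orbit in the support of $I_\varpi$ contains a vector on which $\varpi+\iota$ has weights at least $2$. Since $\iota\perp E$, optimality gives the inequality $\le$ in (13).

Conversely, let $\phi'$ be a graded triple for $\mathcal O$. As in [LY2, 11.5 and the proof of 14.7], $b$ occurs in the induction, through the canonical spiral of $\phi'$, of a complex $\mathrm{ind}_{\mathfrak q_\eta}(\tilde C)$. After conjugation, $\mathfrak q$ is a graded parabolic subalgebra of $\tilde{\mathfrak l}^{\phi'}$ with Levi subalgebra $\mathfrak m$.

The proof of [LY2, 10.4(a)] gives $\iota_{\phi'}=\lambda+\iota$ with $\lambda\in\mathbf E$. Take a generic $\nu\in Y_Z$ defining $\mathfrak q$. By transitivity of induction, $b$ occurs in $I_{\lambda+\epsilon\nu}$ for all small rational $\epsilon>0$. This proves (13).

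Group the elements of $B$ by $|\lambda_b|$. Let $\hat P$ be the matrix on the right side of Theorem 2(b). By (13) and [LY2, 13.7, 13.9(a)], the invertible matrix $((b:b'))$ factors as $\hat P^{\,t}\Xi\hat P'$. Here $\Xi$ is block diagonal, and $\hat P,\hat P'$ are block upper triangular with identity diagonal blocks. Theorem 1(b) gives a second such factorization, with outer factors $P^t$ and $P$. Such a factorization is unique, so $P=\hat P$. ∎

## 8. Proof of Theorem 3

Give $K\mathcal B$ the form $(\rho,\rho')=\sum_j\dim\mathrm{Ext}^j_G(\rho,\rho')\,v^j$. Its values on basis vectors lie in $\delta_{\rho\rho'}+v\mathbb Z[[v]]$. For $y\in C$, let $\chi_C$ be the class of $I_y$. We check the conditions of Lemma 10.

The decomposition theorem and relative hard Lefschetz [BBD] give condition 2. If $y_0\in\bar C$ lies on no wall, then $N_y=N_{y_0}$. The flag bundle with fibre $Q_{y_0}/Q_y$ then gives $\chi_C=[W_{y_0}]\,[I_{y_0}]$, which is condition 3.

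For condition 1, let $y,y'$ be generic and let $n$ be the number of positive roots of $G$. Put $d=n+\dim N_y$ and $d'=n+\dim N_{y'}$. By the equivariant form of [CG, §8.6], $\mathrm{Ext}^j_G(I_y,I_{y'})$ is the equivariant Borel–Moore homology, in degree $d+d'-j$, of the fibre product of the two source varieties over $N$.

The Bruhat decomposition partitions this fibre product into vector bundles over $G/(Q_y\cap Q_{wy'})$, for $w\in W$. The total dimension of the $w$-th piece is
$$d_w=n+\ell(y,wy')+\dim(N_y\cap N_{wy'}),$$
where $\ell$ counts separating mirrors. Each piece has only even homology, and contributes
$$(1-v^2)^{-r}v^{d+d'-2d_w}=(1-v^2)^{-r}v^{\tau(y,wy')}.$$
This proves condition 1, so $\Lambda$ is definite.

Each $D_\lambda$ is a datum of the same kind. It is attached to the Levi subgroup defined by $\lambda$, acting on $\bigoplus_{\beta(\lambda)=c_i}N_{i,\beta}$. By induction on the number of hyperplanes, $\Lambda_\lambda$ is based whenever $D_\lambda\ne D$. The points with $D_\lambda=D$ form an affine subspace or the empty set. So Proposition 9 shows that every local lattice is based, and Proposition 8 gives (a) and (b).

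By Lemma 10, $B$ maps into $\pm\mathcal B$. The span of its image contains every $I_y$, so every element of $\mathcal B$ is reached up to sign. ∎
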